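\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proofof}[1]{\medskip\noindent{\it Proof of #1.}}{\hfill$\square$\medskip}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\A{\mathbb{A}}
\def\pui{\mathcal{P}}
\def\G{\mathcal{G}}
\def\rk{\operatorname{rk}}
\def\irr{\operatorname{irr}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{Irregular connections with a given index of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34M35; Secondary 14D20, 16G20, 34M56}
\keywords{irregular connection, index of rigidity, Fourier transform, fundamental set of a quiver, Painlev\'e equations}

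\begin{abstract}
Irreducible connections on the projective line, with arbitrary ramified irregular singularities, are studied up to rank one twists, M\"obius transformations and the Fourier transform. A numerical criterion is given for a connection to have the least rank in its class, and such a connection is shown to yield a dimension vector in the fundamental set of a star-shaped quiver. It follows that for each $d>2$ finitely many formal types account for all connections with $d$ accessory parameters, and that the rank can be lowered to at most $3d$, which is sharp. For $d=2$ only the eleven types on Boalch's conjectural list and their multiples remain. For $d=4$ there remain nine Fuchsian types with three singular points and forty further types.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An irreducible connection $L$ on a Zariski open subset of $\PP^1$ is usually not determined by its formal behaviour at the singular points. The connections with the same formal data depend on $d(L)=2-\mathrm{rig}(L)$ parameters, where $\mathrm{rig}$ is the index of rigidity. This number is the dimension of the corresponding wild character variety. It is preserved by three \emph{basic operations}: twists by connections of rank one, M\"obius transformations, and the Fourier transform. When $d(L)=0$, these operations bring $L$ to rank one. This is due to Katz \cite{katz} for regular singularities, and to Deligne and Arinkin \cite{arinkin} in general.

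For $d>0$ the classification is known under restrictions on the singularities. In the Fuchsian case Kostov \cite{kostov} treated $d=2$, and Oshima \cite{oshima} proved that finitely many types suffice for each $d>2$. Hiroe and Oshima \cite{hiroe-oshima} extended this to unramified irregular singularities. Ramification can not be avoided, however: it already occurs in the linear problem of the first Painlev\'e equation. Boalch \cite{boalch} conjectured that the eleven known families of two-dimensional moduli spaces form a complete list. In dimension four, degeneration of the four systems of Sakai \cite{sakai} has produced forty equations of Painlev\'e type \cite{kns}, \cite{kawakami}, but degeneration does not rule out further ramified types of large rank. Dou\c{c}ot \cite{doucot:2} obtained finiteness for connections with a single Galois orbit of exponential factors, and asked what can be achieved in general by lowering the rank as far as possible. See \cite{doucot:3} for a recent account of the problem.

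We address the following questions for arbitrary singularities. When has a connection the least rank in its class? Is this rank bounded in terms of $d$? Which types are left for $d=2$ and $d=4$?

The strategy is the one used by Domokos \cite{domokos} for moduli spaces of quiver representations. One passes to an object that is minimal with respect to transformations preserving the moduli problem. For a dimension vector in the fundamental set, one then writes the dimension as a sum of non-negative terms, and this bounds the size of the object. The obstacle in our setting is that a ramified connection does not come with a quiver. The diagrams of \cite{boalch-yamakawa}, \cite{doucot:1} may have negative edge multiplicities, and one vertex may hide an arbitrarily large rank. We therefore replace each singularity by a finite list of partitions with the same contribution to $d$ (Proposition~\ref{prop:partitions}). The main point is that for a connection of minimal rank, the star-shaped quiver built from these partitions has its dimension vector in the fundamental set.

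Several ingredients are borrowed. The use of star-shaped quivers goes back to Crawley-Boevey \cite{cb}. The steps that lower the rank, and the first inequality of Lemma~\ref{lemma:local}, are adapted from \cite{arinkin}. For an unramified singularity our partitions form the usual chain of refinements, as in \cite{kns}. For a ramified one they are modelled on the multiplicities of infinitely near points of the spectral curve; compare \cite{hiroe} and the work of Rains \cite{rains:1}, \cite{rains:2}. Rains reduces divisor classes on rational surfaces to a fundamental chamber, and recovers the Painlev\'e surfaces as the two-dimensional case. His equivalence is coarser than ours, since it also turns differential equations into difference equations.

Section~\ref{sec:prel} fixes the notation and states the results. The two directions of the criterion for minimality are proved in Sections~\ref{sec:lower} and~\ref{sec:minimal}. The partitions are constructed in Section~\ref{sec:partitions}, and Section~\ref{sec:fundamental} contains the combinatorics of the fundamental set. Finiteness is derived in Section~\ref{sec:derivation}, and the two lists in Section~\ref{sec:lists}. We close with examples and a comment on curves of positive genus.

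\section{Preliminaries and main statements}\label{sec:prel}

For a partition $\pi$ of $n$ we write $\|\pi\|^2$ for the sum of the squares of its parts, $p(\pi)$ for its largest part, and $c(\pi)=n-p(\pi)$. The partition $(n)$ is called \emph{trivial}.

\subsection{Formal connections}\label{subsec:formal}

A \emph{formal connection} is a finite dimensional differential module over $\C((z))$. Put
\[\pui=\bigcup_{r\ge1}z^{-1/r}\C[z^{-1/r}],\qquad \G_j=z^{-j}\C[z^{-1}]\quad (j\ge 1).\]
For $q\in\pui$ let $\deg q$ be the largest exponent of $z^{-1}$ in $q$, with $\deg 0=0$. The substitution $\gamma:z^{1/r}\mapsto e^{2\pi i/r}z^{1/r}$ acts on $\pui$ with finite orbits. Its fixed points form $\G_1$, and the other elements are called \emph{ramified}.

By the Hukuhara--Turrittin--Levelt theorem, a formal connection $V$ of rank $n$ is a direct sum of connections $V_I$ indexed by finitely many $\gamma$-orbits $I\subset\pui$. Here $V_I$ is the direct image from $\C((z^{1/|I|}))$ of $e^q\otimes R_I$, where $q\in I$ and $R_I\ne0$ is regular. The elements of these orbits are the \emph{exponential factors} of $V$. In sums and cardinalities $q\in I$ is counted $\rk R_I$ times, so there are $n$ factors in all.

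For each eigenvalue of the monodromy of $R_I$ take the conjugate of its Jordan partition. The union $\nu_I$ of these is the \emph{spectral partition} of $R_I$. The centralizer of the monodromy has dimension $\|\nu_I\|^2$, and its largest eigenspace has dimension $p(\nu_I)$.

Write $h^0(V)$ for the dimension of the space of horizontal sections, and set
\[\irr V=\sum_q\deg q,\qquad \delta(V)=\irr V+\rk V-h^0(V).\]
We have $\delta(V^*)=\delta(V)$, and $\delta(V)\ge1$ unless $V$ is trivial. The symbols $\Hom$ and $\End$ denote the connections of linear maps. Thus
\begin{equation}\label{eq:delta end}
\delta(\End V)=\sum_{q,q'}\deg(q-q')+n^2-\sum_I\|\nu_I\|^2 .
\end{equation}
This vanishes exactly when $V$ is \emph{scalar}, that is, a sum of copies of one connection of rank one. For $w\in\pui$ and $t\ge0$ we denote by $N_w(t)$ the number of exponential factors $q$ of $V$ with $\deg(q-w)\le t$.

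The \emph{local type} of $V$ is the set of its distinct exponential factors, equipped with the action of $\gamma$, the function $\deg(q-q')$ and the partitions $\nu_I$, taken up to isomorphism. So the coefficients of the factors and the eigenvalues are forgotten.

\begin{definition}\label{def:mu}
For a formal connection $V$ of rank $n$ put
\begin{gather*}
m(V)=\min_{\rk\ell=1}\delta(\Hom(\ell,V)),\qquad
f(V)=\min_{g\in\G_1}\sum_q\max\{\deg(q-g)-1,0\},\\
\mu(V)=\min\{m(V),\ n+f(V),\ 2n\}.
\end{gather*}
\end{definition}

These numbers and the local type are unchanged by rank one twists and by changes of the coordinate.

\subsection{Connections on the line and the basic operations}\label{subsec:global}

A \emph{connection} is a finite dimensional differential module $L$ over $\C(z)$. Its completion at $x\in\PP^1$, in the coordinate $z-x$ or $1/z$, is denoted by $L_x$. The point $x$ is \emph{singular} if $L_x$ is not trivial, and \emph{essential} if $L_x$ is not scalar. The \emph{type} of $L$ is the multiset of its local types at the essential points. Define the symmetric pairing
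\[\kappa(R,L)=\sum_{x\in\PP^1}\delta(\Hom(R_x,L_x))-2\rk R\cdot\rk L .\]
The index of rigidity of $L$ is $-\kappa(L,L)$ (see \cite{bloch-esnault}, \cite{arinkin}), and we put $d(L)=2+\kappa(L,L)$.

By partial fractions, there is a rank one connection with prescribed completions at finitely many points of $\A^1$, with no other singular point in $\A^1$, and with a prescribed exponential factor at $\infty$. All twists below are chosen in this way.

The rank one connections $e^{tz}$, $t\in\C$, are called \emph{exponentials}. Let $L$ be irreducible and not an exponential. The Fourier transform of its minimal extension to $\A^1$ is then the minimal extension of an irreducible connection $\widehat L$, which is not an exponential. Transforming twice gives the pull-back of $L$ by $z\mapsto-z$.

To an orbit $I$ of exponential factors of $L_x$ we attach the \emph{pair} $(r,s)$, where $r=|I|$ and $s=r\deg q$ for $q\in I$. We also attach the monodromy $M_I$ of $R_I$, with one modification. If $x\in\A^1$ and $I=\{0\}$, then the monodromy $M$ is replaced by its restriction to the image of $M-1$, and the orbit is disregarded when $M=1$. On the spectral partition this has the effect of deleting one part, equal to $h^0(L_x)$. We use the following known facts.

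\begin{theorem}\label{thm:fourier}
Let $L$ and $R$ be irreducible connections that are not exponentials.
\begin{itemize}
\item[(i)] There is a bijection between the orbits of $L$ and those of $\widehat L$, taken over all points, which preserves the conjugacy class of $M_I$ up to sign and inversion. An orbit at $x\in\A^1$ with pair $(r,s)$, of either connection, corresponds to the orbit at $\infty$ of an element $\pm xz+q$, where $q$ has pair $(r+s,s)$. An orbit at $\infty$ with pair $(r,s)$, $s>r$, corresponds to an orbit at $\infty$ with pair $(s-r,s)$.
\item[(ii)] $\kappa(\widehat R,\widehat L)=\kappa(R,L)$.
\end{itemize}
\end{theorem}

Part (i) is the stationary phase formula \cite{malgrange}, \cite{bloch-esnault}, in the explicit form of \cite{sabbah}, \cite{fang}; the sign in $\pm xz$ depends only on the direction of the transform. By \cite[Theorem 4.3]{bloch-esnault}, the index of rigidity is preserved whenever a holonomic module and its Fourier transform are both minimal extensions. Applying this to $R$, $L$ and $R\oplus L$ gives (ii). Counting the exponential factors of $\widehat L$ at $\infty$ by means of (i), we get
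\begin{equation}\label{eq:rank}
\rk\widehat L=\sum_{x\in\A^1}\delta(L_x)+\sum_{q\text{ of }L_\infty}\max\{\deg q-1,0\}.
\end{equation}

\begin{definition}
Two irreducible connections are \emph{equivalent} if one is obtained from the other by finitely many basic operations. An irreducible connection is \emph{minimal} if no equivalent connection has smaller rank.
\end{definition}

Equivalent connections have the same $d$, and $d=0$ in rank one. So every connection with $d>0$ is equivalent to a minimal one of rank at least two.

\subsection{Star-shaped quivers}

Let $\pi^1,\dots,\pi^h$ be non-trivial partitions of $n$. The associated \emph{star} is the following quiver $Q$ with dimension vector $\alpha$. The central vertex has dimension $n$. If $\pi^i=(a_1\ge\dots\ge a_l)$, then the $i$th arm has dimensions $n-a_1,\ n-a_1-a_2,\ \dots,\ a_l$. The Tits form satisfies
\begin{equation}\label{eq:tits}
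2\langle\alpha,\alpha\rangle_Q=2n^2-\sum_{i=1}^h(n^2-\|\pi^i\|^2).
\end{equation}
The vector $\alpha$ lies in the \emph{fundamental set} $F_Q$ if its Cartan pairing with every simple root is non-positive. On the arms this holds automatically, and at the centre it reads
\begin{equation}\label{eq:fundamental}
\sum_{i=1}^hc(\pi^i)\ge2n .
\end{equation}

\subsection{Statements of the main results}\label{subsec:results}

\begin{theorem}\label{thm:criterion}
An irreducible connection $L$ of rank $n\ge2$ is minimal if and only if $\sum_{x\in\PP^1}\mu(L_x)\ge2n$.
\end{theorem}

When the inequality fails, the proof lowers the rank explicitly, using at most two Fourier transforms. Hence a greedy procedure always reaches the least rank in the class.

\begin{theorem}\label{thm:star}
Let $L$ be minimal of rank $n\ge 2$. Then there is a star $(Q,\alpha)$ with central dimension $n$ such that $\alpha\in F_Q$ and $d(L)=2-2\langle\alpha,\alpha\rangle_Q$. It has at least four arms, unless $L$ is a twist of a Fuchsian connection with three singular points.
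\end{theorem}

\begin{theorem}\label{thm:finite}
Let $L$ be a minimal connection with $d=d(L)>2$. Then
\begin{itemize}
\item[(i)] $\rk L\le 3d$;
\item[(ii)] $\rk L\le d$, unless $L$ is a twist of a Fuchsian connection with three singular points.
\end{itemize}
For each $d>2$ there is a finite set of types such that every irreducible connection $L$ with $d(L)=d$ is equivalent to a connection of one of these types.
\end{theorem}

Both bounds are attained for every even $d>2$, see Section~\ref{sec:examples}.

To state the lists we name some local types. Types are written by juxtaposing local types, and a prefix $b$ multiplies all parts of all the $\nu_I$ by $b$.
\begin{itemize}
\item A partition stands for the local type with a single exponential factor and this spectral partition.
\item For $\sigma\in\{\frac12,1,\frac32,\dots\}$, $A_\sigma$ is the local type of rank two with $\deg(q-q')=\sigma$. We put $A_0=(11)$.
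\item $A^*_\sigma$ is obtained from $2A_\sigma$ by replacing one part $2$ of one $\nu_I$ by $1,1$.
\item For $1\le r\le n$, $T^n_r$ has an orbit with pair $(r,1)$ and partition $(1)$, and, if $r<n$, the factor $0$ with partition $(1^{n-r})$. The symbol $T^n_0$ stands for the two local types $(n-1,1)(1^n)$.
\item $U_1$ and $U_2$ have two unramified factors. In $U_1$ their difference has degree $1$ and the partitions are $(2),(1)$. In $U_2$ it has degree $2$ and the partitions are $(11),(1)$.
\end{itemize}
Note that $T^2_0=A_0A_0$, $T^2_1=A_1$ and $T^2_2=A_{1/2}$.

\begin{theorem}\label{thm:two}
Every irreducible connection with $d=2$ is equivalent to one whose type is a positive integer multiple of one of the following eleven:
\begin{gather*}
(111)(111)(111),\qquad (22)(1^4)(1^4),\qquad (33)(222)(1^6),\\
A_0A_0A_0A_0,\ \ A_1A_0A_0,\ \ A_2A_0,\ \ A_1A_1,\ \ A_1A_{1/2},\ \ A_{1/2}A_{1/2},\ \ A_3,\ \ A_{5/2}.
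\end{gather*}
\end{theorem}

The first three types correspond to the extended Dynkin graphs of $E_6$, $E_7$, $E_8$. The others belong to the Painlev\'e equations VI, V, IV, III($D_6$), III($D_7$), III($D_8$), II, I (see \cite{put-saito}).

\begin{theorem}\label{thm:four}
Every irreducible connection with $d=4$ is equivalent to one whose type is among the nine types
\begin{equation}\label{eq:nine}
\begin{gathered}
(211)(1^4)(1^4),\quad (221)(221)(1^5),\quad (32)(1^5)(1^5),\\
(222)(222)(2211),\quad (33)(2211)(1^6),\quad (44)(2^4)(22211),\\
(44)(332)(1^8),\quad (55)(3331)(2^5),\quad (66)(444)(2^511),
\end{gathered}
\end{equation}
or among the following forty:
\begin{itemize}
\item[(a)] the sixteen types $A_{\sigma_1}\cdots A_{\sigma_l}$ with $\sum_i(\lceil\sigma_i\rceil+1)=5$;
\item[(b)] the seven types $T^3_iT^3_j$ with $j=0$ or $i=3$, and the two types $U_1(111)(111)$ and $U_2(111)$;
\item[(c)] the seven types $T^4_i\,(2T^2_j)$ with $j=0$ or $i=4$;
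\item[(d)] the eight types $A^*_{\sigma_1}(2A_{\sigma_2})\cdots(2A_{\sigma_l})$, where $A_{\sigma_1}\cdots A_{\sigma_l}$ is one of the last eight types of Theorem~\ref{thm:two}.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:two} shows that Boalch's list is complete at the level of formal types. Multiples occur in it just as in Kostov's theorem. We do not compare their moduli spaces with those of the primitive types, and we make no assertion about hyperk\"ahler metrics. The total of forty in Theorem~\ref{thm:four} agrees with the number of equations found by degeneration in \cite{kns}, \cite{kawakami}. Both theorems assert completeness: we do not prove that listed types of equal rank are inequivalent.
\end{remark}

\section{Lowering the rank}\label{sec:lower}

\begin{lemma}\label{lemma:lower}
Let $L$ be irreducible of rank $n\ge2$. If $\sum_x\mu(L_x)<2n$, then $L$ is not minimal.
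\end{lemma}

\begin{proof}
\emph{Case 1: $\mu(L_x)\ne m(L_x)$ for some $x$.} Then $\mu(L_x)=n+f(L_x)$. For $y\ne x$ we get $\mu(L_y)<n$, and so $\mu(L_y)=m(L_y)$. Move $x$ to $\infty$. Twist $L$ so that $\delta(L_y)=m(L_y)$ for all $y\in\A^1$, and so that the minimum defining $f(L_\infty)$ is attained at $g=0$. By \eqref{eq:rank},
\[\rk\widehat L=f(L_\infty)+\sum_{y\in\A^1}m(L_y)=\sum_{y\in\PP^1}\mu(L_y)-n<n .\]

\emph{Case 2: $\mu(L_x)=m(L_x)$ for all $x$.} Here we perform a middle convolution. Choose the coordinate so that $\infty$ is not singular. Twist by a connection that is regular at $\infty$, so that $\delta(L_y)=m(L_y)$ for all $y\in\A^1$. Now $L_\infty$ is regular with spectral partition $(n)$, and $\widehat L$ has rank $N=\sum_ym(L_y)<2n$.

By Theorem~\ref{thm:fourier} (i), the exponential factors of $\widehat L$ at $\infty$ have degree at most $1$, and $0$ is the only singular point of $\widehat L$ in $\A^1$. Moreover $\widehat L_0$ is regular, and $n$ is a part of its spectral partition. Thus $N\ge n\ge 2$, and the monodromy at $0$ has an eigenspace of dimension at least $n$. A twist $L'$ of $\widehat L$ by a suitable $z^e$ therefore has $\delta(L'_0)\le N-n$. By \eqref{eq:rank}, the Fourier transform of $L'$ has rank at most $N-n<n$.
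\end{proof}

\section{When the rank can not be lowered}\label{sec:minimal}

For the converse we must control chains of operations that pass through connections of large rank. We do this by expressing the rank at the end of a chain as a value of $\kappa(\,\cdot\,,L)$.

\begin{lemma}\label{lemma:local}
Let $V$ be a formal connection of rank $n$. Let $W$ be an irreducible formal connection of rank $r$, with an exponential factor $w$. Then
\[\delta(\Hom(W,V))\ge r\mu(V).\]
If $\deg(q-w)\ge1/r$ for all exponential factors $q$ of $V$, then
\[\delta(\Hom(W,V))\ge r\mu(V)+n.\]
\end{lemma}

\begin{proof}
The exponential factors of $W$ are the $r$ conjugates of $w$, each taken once. Put $a=h^0(\Hom(W,V))$. Then $a\le N_w(0)$ and
\begin{equation}\label{eq:integral}
\frac1r\,\delta(\Hom(W,V))=n-\frac ar+\int_0^\infty(n-N_w(t))\,dt .
\end{equation}
Under the extra hypothesis $a=0$, and $N_w$ vanishes on $[0,1/r)$. Note also that $\int_1^\infty(n-N_g)\ge f(V)$ for every $g\in\G_1$.

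For $r=1$ the first inequality holds by the definition of $m(V)$. Under the extra hypothesis \eqref{eq:integral} is at least $2n+f(V)\ge\mu(V)+n$.

Let $r\ge2$. Let $\sigma$ be the largest non-integral exponent in $w$, so $\sigma\in\frac1r\mathbb{Z}$. Let $g\in\G_1$ be the sum of the terms of $w$ of degree greater than $\sigma$. For $t\ge\sigma$ we have $N_w(t)=N_g(t)$. For $t<\sigma$ the sets counted by $N_w(t)$ and $N_{\gamma w}(t)$ are disjoint and have equal size, so $N_w(t)\le n/2$. Hence
\[n-\frac ar+\int_0^{1/r}(n-N_w(t))\,dt\]
is at least $n$, and it equals $n+n/r$ under the extra hypothesis. It remains to show that $J=\int_{1/r}^\infty(n-N_w)$ is at least $\min\{f(V),n\}$.

If $\sigma<1$, then $J\ge\int_1^\infty(n-N_g)\ge f(V)$. If $\sigma>2$, then $\sigma-1/r\ge2$, so $J\ge n$. If $1<\sigma<2$, then $\sigma\le2-1/r$, and therefore
\[\int_{1/r}^\sigma(n-N_w)\ge\Big(\sigma-\frac1r\Big)\frac n2\ge(\sigma-1)n\ge\int_1^\sigma(n-N_g).\]
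So $J\ge f(V)$ in this case too.
\end{proof}

By a \emph{test family} we mean an uncountable set $\mathcal{R}$ of irreducible connections with the following two properties:
\begin{enumerate}
\item the eigenvalues of all the $M_I$, for all members of $\mathcal{R}$, lie in one countable subgroup of $\C^\times$;
\item $\kappa(R,R')\ne\kappa(R,R)$ for distinct $R,R'\in\mathcal{R}$.
\end{enumerate}
An integer $\rho$ is a \emph{virtual rank} of $L$ if $\rho=\rk L$, or if there is a test family $\mathcal{R}$ with $\kappa(R,L)=\rho$ for all $R\in\mathcal{R}$.

\begin{lemma}\label{lemma:virtual}
Equivalent connections have the same virtual ranks.
\end{lemma}

\begin{proof}
Twists and M\"obius transformations preserve ranks, $\kappa$ and test families. It suffices to show that a virtual rank $\rho$ of $L$ is a virtual rank of $\widehat L$.

The exponentials form a test family, because $\kappa(e^{tz},e^{t'z})$ is $-2$ for $t=t'$ and $0$ otherwise. By \eqref{eq:rank}, for all but finitely many $t$ we have
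\begin{equation}\label{eq:exponentials}
\kappa(e^{tz},L)=\sum_{x\in\A^1}\delta(L_x)+\sum_{q\text{ of }L_\infty}\max\{\deg q,1\}-\rk L=\rk\widehat L .
\end{equation}
If $\rho=\rk L$, apply \eqref{eq:exponentials} with $\widehat L$ in place of $L$. Otherwise $\rho$ comes from a test family $\mathcal{R}$. If $\mathcal{R}$ contains infinitely many exponentials, then $\rho=\rk\widehat L$ by \eqref{eq:exponentials}. If it does not, discard the exponentials and transform the other members. By Theorem~\ref{thm:fourier} this gives a test family with $\kappa(\widehat R,\widehat L)=\rho$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:criterion}}
One direction is Lemma~\ref{lemma:lower}. Suppose that $\sum_x\mu(L_x)\ge2n$. By Lemma~\ref{lemma:virtual}, it is enough to find in each test family $\mathcal{R}$ a member $R$ with $\kappa(R,L)\ge n$.

Let $K\subset\C$ be a countable field containing the finite singular points of $L$ and the coefficients of all its exponential factors. By (2), distinct members of $\mathcal{R}$ have distinct collections $(R_x)_{x\in\PP^1}$ of completions. Together with (1), this shows that only countably many members have all their finite singular points, and all coefficients of their exponential factors, in $K$. Let $R$ be any other member.

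Rank and irregularity are additive in exact sequences, and $h^0$ is subadditive. Applying Lemma~\ref{lemma:local} to the composition factors of $R_x$ we obtain
\[\delta(\Hom(R_x,L_x))\ge\rk R\cdot\mu(L_x)\qquad\text{for all }x.\]
At some point the left side exceeds the right by at least $n$. Indeed, if $R$ has a singular point $x\in\A^1\setminus K$, then $L_x$ is trivial, the left side is $n\delta(R_x)\ge n$, and the right side is $0$. Otherwise some $R_x$ has a composition factor $W$ with an exponential factor $w$ having a coefficient outside $K$. The corresponding exponent is at least $1/\rk W$, and this term does not cancel in any difference $q-w$. So the second inequality of Lemma~\ref{lemma:local} applies to $W$. Summing over $x$ gives
\[\kappa(R,L)\ge\rk R\cdot\Big(\sum_x\mu(L_x)-2n\Big)+n\ge n,\]
as required.
\end{proofof}

\section{The partitions of a formal connection}\label{sec:partitions}

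For coprime positive integers $u,v$ define a function $E_{u,v}$ on the finite words in the letters $0,1$. Its value on the empty word is $\min\{u,v\}$. Further,
\[E_{u,v}(0\omega)=E_{u,v-u}(\omega)\ \text{ if }u<v,\qquad E_{u,v}(1\omega)=E_{u-v,v}(\omega)\ \text{ if }u>v,\]
and all other values are zero. The next lemma is Noether's formula for the intersection number of two monomial plane branches.

\begin{lemma}\label{lemma:euclid}
We have $E_{u,v}(\omega)\le\min\{u,v\}$ for all $\omega$, and
\[\sum_\omega E_{u,v}(\omega)=u+v-1,\qquad\sum_\omega E_{u,v}(\omega)E_{u',v'}(\omega)=\min\{uv',u'v\}.\]
\end{lemma}

\begin{proof}
The first two statements follow by induction on $u+v$. For the third there are two cases up to symmetry. If $u\le v$ and $u'\ge v'$, then only the empty word contributes, and it gives $uv'\le u'v$. If $u<v$ and $u'<v'$, then by induction the sum is $uu'+\min\{u(v'-u'),u'(v-u)\}=\min\{uv',u'v\}$.
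\end{proof}

Fix a formal connection $V$ of rank $n$. For a ramified $q\in\pui$ let $\sigma(q)$ be its largest non-integral exponent, and let $q^\flat$ be the sum of its terms of degree at least $\sigma(q)$. Divide the ramified exponential factors of $V$ into \emph{clusters}, putting $q$ and $q'$ together if $q^\flat$ and $q'^\flat$ lie in one $\gamma$-orbit. A cluster $C$ has the following data.
\begin{itemize}
\item The common value $\sigma=\sigma(q)$ is written as $\sigma=k-1+s/r$, with integers $k\ge1$ and $0<s<r$, $\gcd(r,s)=1$. We call $k$ the \emph{level} of $C$.
\item The terms of degree greater than $\sigma$ form an element $g_C\in\G_k$, the same for all $q\in C$.
\item The element $q^\flat$ takes $r$ values on $C$, each the same number $b$ of times. So $|C|=rb$ and $b\le n/2$.
\item Fix one value $w$ of $q^\flat$. Then $\bigoplus_{I\subseteq C}V_I$ is the direct image of $e^w\otimes W_C$, where $W_C$ is a formal connection of rank $b$ over $\C((z^{1/r}))$. Its exponential factors are the $q-w$ with $q^\flat=w$, and its spectral partitions are the $\nu_I$ with $I\subseteq C$. In the coordinate $z^{1/r}$ its factors have degree less than the integer $r\sigma$.
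\end{itemize}
In sums over clusters, $r,s,b,\sigma$ refer to the cluster in question. For $g\in\G_j$ let $\mathcal{C}(j,g)$ be the set of clusters of level $j$ with $g_C=g$.

For $j\ge1$ and $g\in\G_1$ put
\[P_j(g)=\int_{j-1}^jN_g(t)\,dt .\]
This is non-decreasing in $j$, and depends only on the terms of $g$ of degree at least $j$. For $g\in\G_j$ and $0\le\tau<1$ we have
\begin{equation}\label{eq:step}
N_g(j-1+\tau)=N_g(j-1)+\sum_{C\in\mathcal{C}(j,g),\ s/r\le\tau}rb .
\end{equation}
Consequently
\begin{equation}\label{eq:P}
P_j(g)=N_g(j-1)+\sum_{C\in\mathcal{C}(j,g)}(r-s)b .
\end{equation}

The \emph{Euclid numbers} of $(j,g)$ are the non-zero numbers
\[\sum_{C\in\mathcal{C}(j,g)}b\,E_{s,r-s}(\omega),\]
one for each word $\omega$. By Lemma~\ref{lemma:euclid} their sum is $\sum_{C}(r-1)b$, and each is at most $\sum_Cb\min\{s,r-s\}$, where $C$ runs over $\mathcal{C}(j,g)$. The sum of their squares is
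\begin{equation}\label{eq:variance}
\sum_{C,C'\in\mathcal{C}(j,g)}bb'\min\{s(r'-s'),s'(r-s)\}=\int_{j-1}^jN_g(t)^2dt-P_j(g)^2 .
\end{equation}
Indeed, the right side is the variance of the function \eqref{eq:step} on $[0,1]$, and the indicator functions of $[y,1]$ and $[y',1]$ have covariance $\min\{y(1-y'),y'(1-y)\}$.

\begin{definition}\label{def:partitions}
The partitions $\pi_j(V)$, $j\ge0$, are defined by induction on the rank. They have three kinds of parts.
\begin{itemize}
\item[(a)] \emph{Principal parts.} For $j\ge1$ these are the non-zero numbers $P_j(g)$, $g\in\G_j$. For $j=0$ they are the parts of $\nu_{\{g\}}$, for the unramified exponential factors $g$. Such a part is said to \emph{belong to} $g$.
\item[(b)] The Euclid numbers of $(j+1,g)$, for all $g\in\G_{j+1}$.
\item[(c)] Parts coming from \emph{blocks}. A cluster $C$ of level $k$ gives $s$ blocks to $\pi_k(V)$, one block to $\pi_{k-1}(V)$, and $r$ blocks to each $\pi_j(V)$ with $j\le k-2$. These $r\sigma+1$ blocks have size $b$, and are numbered $0,1,\dots,r\sigma$ in the order just listed. The $i$th block is split into the parts of $\pi_i(W_C)$.
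\end{itemize}
\end{definition}

\begin{proposition}\label{prop:partitions}
Each $\pi_j=\pi_j(V)$ is a partition of $n$. It is trivial if all exponential factors have degree at most $j-1$. Put $c_j=c(\pi_j)$.
\begin{itemize}
\item[(i)] $\delta(\End V)=\sum_{j\ge0}(n^2-\|\pi_j\|^2)$.
\item[(ii)] If $c_0+c_1<n$, then $m(V)\le\sum_{j\ge0}c_j$. If $c_2+c_3<n$, then $f(V)\le\sum_{j\ge2}c_j$.
\item[(iii)] $\mu(V)\le\sum_{j\ge0}c_j$.
\item[(iv)] If all exponential factors of $V$ coincide, then $\pi_0$ is the spectral partition and the other $\pi_j$ are trivial. Otherwise $\pi_0$ and $\pi_1$ are both non-trivial.
\end{itemize}
\end{proposition}

\begin{proof}
A cluster of level greater than $j$ contributes $rb$ to the size of $\pi_j$. For $j=0$ the remaining factors are the unramified ones, and the principal parts account for them. For $j\ge1$ each remaining factor satisfies $\deg(q-g)<j$ for exactly one $g\in\G_j$. By \eqref{eq:P}, the number of such factors is $P_j(g)+\sum_{C\in\mathcal{C}(j,g)}sb$. So $\pi_j$ has size $n$. If all degrees are at most $j-1$, then $P_j(0)=n$.

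(i) Let $S(t)$ be the number of ordered pairs of factors with $\deg(q-q')\le t$, so that $\sum_{q,q'}\deg(q-q')=\int_0^\infty(n^2-S(t))\,dt$. Let $S_C(t)$ count such pairs inside a cluster $C$. For $j-1<t<j$ we have
\[S(t)=\sum_{g\in\G_j}N_g(t)^2+\sum_{C:\ \sigma>t}S_C(t).\]
For $t<\sigma$, a pair counted by $S_C(t)$ has $q^\flat=q'^\flat$. There are $r$ conjugate choices for this value, and degrees are multiplied by $r$ on passing to the coordinate $z^{1/r}$. Hence $\int_0^\sigma(rb^2-S_C(t))\,dt=\irr(\End W_C)$. By \eqref{eq:delta end} for $W_C$,
\[\int_0^\sigma S_C(t)\,dt+\sum_{I\subseteq C}\|\nu_I\|^2=(r\sigma+1)b^2-\delta(\End W_C)=\sum_{i=0}^{r\sigma}\|\pi_i(W_C)\|^2 .\]
The last equality holds by induction, since $\pi_i(W_C)$ is trivial for $i>r\sigma$. Now \eqref{eq:delta end} for $V$ becomes
\begin{align*}
\delta(\End V)={}&\sum_{j\ge1}\Big(n^2-\sum_{g\in\G_j}\int_{j-1}^jN_g^2\Big)+\Big(n^2-\sum_{g\in\G_1}\|\nu_{\{g\}}\|^2\Big)\\
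&-\sum_C\sum_{i=0}^{r\sigma}\|\pi_i(W_C)\|^2 .
\end{align*}
By \eqref{eq:variance}, $\int_{j-1}^jN_g^2$ is $P_j(g)^2$ plus the sum of the squares of the Euclid numbers of $(j,g)$. So the square of each part of each $\pi_j$ is subtracted exactly once.

(ii) Write $p_j=p(\pi_j)$. We make three observations.
\begin{enumerate}
\item A part that is not principal is at most $n/2$.
\item A principal part of $\pi_j$ belonging to $g$ is at most $N_g(j)$, hence at most $P_{j+1}(g)$.
\item Every part of $\pi_j$ is bounded by a principal part of $\pi_j$, or by the total size of the blocks in $\pi_{j+1}$.
\end{enumerate}
The first two are clear from the construction. For (3), a Euclid number in $\pi_j$ is at most the sum of $sb$ over the clusters of level $j+1$. A cluster of level greater than $j$ has a block in $\pi_{j+1}$. A cluster $C$ of level $j$ has $b\le P_j(g_C)$ by \eqref{eq:P}.

Suppose that $c_j+c_{j+1}<n$, that is, $p_j+p_{j+1}>n$. Then $p_{j+1}>n/2$, since otherwise $p_j>n/2$, and (1), (2) would give $p_{j+1}\ge p_j$. So $p_{j+1}$ is principal, and the blocks in $\pi_{j+1}$ have total size at most $n-p_{j+1}<p_j$. By (3), $p_j$ equals a principal part of $\pi_j$, belonging to some $g$. By (2) we have $P_{j+1}(g)\ge p_j>n-p_{j+1}$, which forces $P_{j+1}(g)=p_{j+1}$. By monotonicity $P_i(g)>n/2$ for all $i>j$, and hence $P_i(g)=p_i$ for all $i>j$.

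For $j=2$ this gives $f(V)\le\int_1^\infty(n-N_g)=\sum_{i\ge2}c_i$. For $j=0$, choose $\ell$ of rank one with exponential factor $g$ and $h^0(\Hom(\ell,V))\ge p_0$. Then
\[m(V)\le n-p_0+\int_0^\infty(n-N_g)=\sum_{i\ge0}c_i .\]

(iii) If $c_0+c_1<n$, the sum is at least $m(V)$. If $c_0+c_1\ge n>c_2+c_3$, it is at least $n+f(V)$. In the remaining case it is at least $2n$.

(iv) The first statement is immediate. If $\pi_0$ or $\pi_1$ is trivial, then its part $n$ is principal by (1), and belongs to some $g$. In both cases all exponential factors are equal to $g$.
\end{proof}

\section{Dimension vectors in the fundamental set}\label{sec:fundamental}

The statements of this section are due to Kostov \cite{kostov} and Oshima \cite{oshima}. We include a proof, which expands the Tits form into non-negative terms in the manner of \cite[Section 5]{domokos}.

\begin{lemma}\label{lemma:bounds}
Let $\pi^1,\dots,\pi^h$ be non-trivial partitions of $n$ whose star satisfies $\alpha\in F_Q$, and put $d=2-2\langle\alpha,\alpha\rangle_Q$. Then $h\ge3$ and $d\ge2$.
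\begin{itemize}
\item[(i)] If $d=2$, the list is a multiple of $(11)(11)(11)(11)$ or of one of the first three entries in Theorem~\ref{thm:two}.
\item[(ii)] If $d>2$ and $h\ge4$, then $n\le d$.
\item[(iii)] If $d>2$ and $h=3$, then $n\le3d$.
\item[(iv)] If $d=4$, the list is one of \eqref{eq:nine}, or one of
\begin{gather*}
(11)(11)(11)(11)(11),\qquad(21)(21)(111)(111),\\
(31)(22)(22)(1^4),\qquad(22)(22)(22)(211).
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
Write $p_i=p(\pi^i)$, $c_i=c(\pi^i)$ and $e_i=\sum_aa(p_i-a)$, where $a$ runs over the parts of $\pi^i$. Then $n^2-\|\pi^i\|^2=nc_i+e_i$, so \eqref{eq:tits} gives
\begin{equation}\label{eq:expansion}
d-2=n\Big(\sum_ic_i-2n\Big)+\sum_ie_i .
\end{equation}
All terms are non-negative by \eqref{eq:fundamental}, and $h\ge3$ because $c_i<n$. If $e_i=0$, then all parts of $\pi^i$ are equal, so $p_i\mid n$. If $e_i>0$, then $e_i\ge p_i-1$. If at least two parts are smaller than $p_i$, then $e_i\ge2(p_i-1)$; this is the case whenever $e_i>0$ and $p_i\mid n$.

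(i) Here $p_i=n/k_i$ with integers $k_i\ge2$ and $\sum_i(1-1/k_i)=2$. The solutions are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$.

In (ii) and (iii) we may assume $\sum_ic_i=2n$, since otherwise $d-2\ge n$. Then $d-2=\sum_ie_i>0$.

(ii) If all $c_i\ge n/2$, then $h=4$ and all $p_i=n/2$, so $d-2\ge n-2$. If $c_i<n/2$, then the parts of $\pi^i$ other than $p_i$ are at most $c_i$, so $e_i\ge c_i(n-2c_i)$. This is at least $n-2$ when $1\le c_i\le n/2-1$. It remains to treat the case where the least $c_i$ is $(n-1)/2$. This value occurs at least twice, since $(n-1)/2+3(n+1)/2>2n$. Hence $d-2\ge n-1$.

(iii) Let $p_1\ge p_2\ge p_3$; their sum is $n$. We need $\sum_ie_i\ge n/3-2$. This holds if some $i$ with $e_i>0$ has $p_i\ge n/3$, or has $p_i\ge n/6$ and $p_i\mid n$. Suppose that there is no such $i$.

Then $e_1=0$ and the $p_i$ are not all $n/3$, so $p_1=n/2$ and $n/4\le p_2<n/2$. If $p_2\mid n$, then $(p_2,p_3)$ is $(n/4,n/4)$ or $(n/3,n/6)$, contrary to our supposition. So $e_2>0$ and $n/4<p_2<n/3$. If also $e_3>0$, then $e_2+e_3\ge n/2-2$. If $e_3=0$, then $p_3\mid n$ and $n/6<p_3<n/4$. So $n=10u$ and $p_2=3u$ for an integer $u$. Either $\pi^2=(3u,3u,3u,u)$ and $e_2=2u^2$, or $e_2\ge6u-2$. Both numbers are at least $10u/3-2$.

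(iv) For $n=2$ formula \eqref{eq:expansion} gives $h=5$. For $n\ge3$ it gives $\sum_ic_i=2n$ and $\sum_ie_i=2$. The partitions with $e_i=1$ are $(2^a1)$, and those with $e_i=2$ are $(2^a11)$, $(3^a1)$, $(3^a2)$, where $a\ge1$. If $h\ge4$, then $n\le4$ by (ii), and the other three displayed lists result.

If $h=3$, there are three possibilities. If two $e_i$ equal $1$, then $n$ is odd and $n-4$ is a positive divisor of $n$, so $n=5$. If $(2^a11)$ occurs, then $n$ is even and $n-2$ is a sum of two proper divisors of $n$, so $n=4$, $6$ (in two ways), $8$ or $12$. Otherwise $3\nmid n$ and $n-3$ is a sum of two proper divisors, so $n=5$, $8$ or $10$. These are the nine lists \eqref{eq:nine}.
\end{proof}

\section{The derivation of Theorem~\ref{thm:finite}}\label{sec:derivation}

The \emph{list} of a connection $L$ is the collection of all non-trivial partitions $\pi_j(L_x)$, $x\in\PP^1$, $j\ge0$. Write $c_j(x)=c(\pi_j(L_x))$.

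\begin{lemma}\label{lemma:rest}
If $L$ is minimal of rank $n\ge2$, then for every $x\in\PP^1$ we have
\[\sum_{j\ge2}c_j(x)+\sum_{y\ne x}\sum_{j\ge0}c_j(y)\ge n .\]
\end{lemma}

\begin{proof}
Otherwise Proposition~\ref{prop:partitions} (ii) gives $f(L_x)+\sum_{y\ne x}m(L_y)<n$. Then $\sum_y\mu(L_y)<2n$, contradicting Lemma~\ref{lemma:lower}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:star}}
Take the star of the list of $L$. Proposition~\ref{prop:partitions} (i) and \eqref{eq:tits} give $d(L)=2-2\langle\alpha,\alpha\rangle_Q$. By Proposition~\ref{prop:partitions} (iii) and Lemma~\ref{lemma:lower},
\[\sum_{x}\sum_jc_j(x)\ge\sum_x\mu(L_x)\ge2n,\]
so $\alpha\in F_Q$. In particular there are at least three arms.

Suppose that there are exactly three. If some $L_x$ had two distinct exponential factors, then $\pi_0(L_x)$ and $\pi_1(L_x)$ would give two of the arms, by Proposition~\ref{prop:partitions} (iv). The sum in Lemma~\ref{lemma:rest} would have a single non-zero term, and this term is less than $n$. So each $L_x$ has only one exponential factor, and there are three essential points. Place one of them at $\infty$. A twist then removes the exponential factors and all the other singular points.
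\end{proofof}

\begin{proofof}{Theorem~\ref{thm:finite}}
The two bounds follow from Theorem~\ref{thm:star} and Lemma~\ref{lemma:bounds} (ii), (iii). For a minimal $L$ of rank $n\le3d$ we have
\[\sum_x\delta(\End L_x)=d-2+2n^2 .\]
This bounds the number of essential points. By \eqref{eq:delta end} it also bounds the numbers $\deg(q-q')$, which lie in $\frac1{n!}\mathbb{Z}$. So there are finitely many possibilities for the type of $L$.
\end{proofof}

\section{Dimensions two and four}\label{sec:lists}

If $V$ has no ramified factor, then $\pi_j(V)$ for $j\ge1$ records the classes of the relation $\deg(q-q')<j$, and $\pi_0(V)$ refines $\pi_1(V)$ by the spectral partitions. The local type is the same thing as this chain of refinements.

We shall use the following instances of Definition~\ref{def:partitions}. The non-trivial partitions of $bA_\sigma$ are $\lceil\sigma\rceil+1$ copies of $(b,b)$. Those of $A^*_\sigma$ are $(211)$ and $\lceil\sigma\rceil$ copies of $(22)$. Those of $T^n_r$ are $(1^n)$ and $(n-1,1)$.

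\begin{lemma}\label{lemma:moves}
A connection of a type on the left is equivalent to a connection of the type on the right:
\begin{itemize}
\item[(i)] $(bT^l_i)(b'T^{l'}_j)\to(bT^l_{i+1})(b'T^{l'}_{j-1})$, where $bl=b'l'$, $l,l'\ge2$, $i<l$ and $j\ge1$;
\item[(ii)] $(bA_0)(bA_{3/2})\to bA_3$;
\item[(iii)] $A^*_0(2A_0)(2A_1)\to A^*_1(2A_0)(2A_0)$ and $(2A_1)A^*_{1/2}\to(2A_{1/2})A^*_1$;
\item[(iv)] $A^*_0(2A_0)(2A_{1/2})\to A^*_1(2A_1)$ and $(2A_0)(2A_0)A^*_{1/2}\to(2A_1)A^*_1$;
\item[(v)] $A^*_0(2A_{3/2})\to A^*_3$, $\ (2A_0)A^*_{3/2}\to A^*_3$ and $A^*_0(2A_2)\to A^*_2(2A_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case put the last point on the left at $\infty$, twist away the inessential singular points, and apply Theorem~\ref{thm:fourier} (i).

(i) Twist so that the exponential factors are as in the definition of $T^l_i$ and $T^{l'}_j$, and so that $h^0$ is as large as possible at the finite points. For $i\ge1$ the finite orbits are then one with pair $(i,1)$ and partition $(b)$, and $\{0\}$ with partition $(b^{l-i-1})$, both at the same point. For $i=0$ they are two orbits $\{0\}$ at distinct points, with partitions $(b)$ and $(b^{l-1})$. In either case $\widehat L$ has rank $bl$ and local type $bT^l_{i+1}$ at $\infty$. Reading the same computation backwards, the finite orbits of $\widehat L$ are those of $b'T^{l'}_{j-1}$. The parts deleted at finite points are determined by the rank, so the type of $\widehat L$ is as stated.

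(ii) After a twist, there is a finite orbit $\{0\}$ with partition $(b)$, and an orbit at $\infty$ with pair $(2,3)$ and partition $(b)$. They become two unramified factors at $\infty$, one of degree at most $1$ and one of degree $3$.

Statements (iii) and (iv) are the computation (i) with $b=b'=l=l'=2$, where one orbit carries the partition $(11)$ instead of $(2)$. The first two statements of (v) arise in the same way from (ii). For the last one, twist so that the factors at $\infty$ are $0$ and one with pair $(1,2)$. The transform has at $\infty$ a factor of degree $2$ with partition $(2)$, and a factor of degree at most $1$ with partition $(11)$. It has one finite singular point, of local type $(22)$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:two}}
We may assume that $L$ is minimal. Its list is given by Lemma~\ref{lemma:bounds} (i). If the list has three members, it is the type of $L$, by the proof of Theorem~\ref{thm:star}. Otherwise $n=2b$ and the list consists of four copies of $(b,b)$.

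Let $x$ be essential. If $L_x$ is unramified, its local type is $bA_\sigma$ with $\sigma$ an integer. If $L_x$ has a cluster $C$, then its blocks have size at most $b$ and split into parts equal to $b$. So they have size $b$, we have $r=2$, and $W_C$ is scalar by Proposition~\ref{prop:partitions} (i). The local type is again $bA_\sigma$.

Thus $L$ has type $b(A_{\sigma_1}\cdots A_{\sigma_l})$ with $\sum_i(\lceil\sigma_i\rceil+1)=4$. This equation has ten solutions: the eight in the theorem, $A_0A_0A_{1/2}$, and $A_0A_{3/2}$. By Lemma~\ref{lemma:moves} (i) and (ii), the last two can be replaced by $A_1A_1$ and $A_3$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:four}}
Assume that $L$ is minimal, so that its list is given by Lemma~\ref{lemma:bounds} (iv). Lists with three members give the types \eqref{eq:nine}. For $n=2$ we get the types in (a). The partitions $1^5$, $2111$, $221$, $311$, $32$, $41$, $5$ of five account for $1+2+3+2+4+2+2=16$ of them.

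In the three remaining lists $n\in\{3,4\}$ and $\sum_{x,j}c_j(x)=2n$. So Lemma~\ref{lemma:rest} gives
\begin{equation}\label{eq:c0c1}
c_0(x)+c_1(x)\le n\qquad\text{for all }x.
\end{equation}
Let $V=L_x$. At most one of $\pi_0(V)$, $\pi_1(V)$ has two or more parts equal to $1$. For $n=3$ this follows from \eqref{eq:c0c1}, and for $n=4$ from the lists themselves. We first determine $V$ when it has a cluster.

Suppose that a cluster $C$, of level $k$, has $b=2$. Then $n=4$, $r=2$, and
\[\pi_k(V)=(2)\cup\pi_0(W_C),\qquad\pi_{k-1}(V)=(2)\cup\pi_1(W_C).\]
Since $(211)$ does not occur twice, $W_C$ has a single exponential factor by Proposition~\ref{prop:partitions} (iv). So $V$ has local type $2A_\sigma$ or $A^*_\sigma$.

Suppose next that all clusters have $b=1$. Each gives a part $1$ to both $\pi_0(V)$ and $\pi_1(V)$, so there is only one cluster $C$, say of level $k$. As $r\le4$, we have $\min\{s,r-s\}=1$, and all Euclid numbers equal $1$. Hence $\pi_j(V)$ has at least $r\ge2$ parts equal to $1$ for each $j<k$. It follows that $k=1$ and that $\pi_1(V)$ has exactly one part $1$. Thus $s=1$ and $\pi_1(V)=(n-1,1)$, and the lists force $\pi_0(V)=(1^n)$. The part $n-1$ is $P_1(g_C)$, so by \eqref{eq:P} all factors outside $C$ equal $g_C$. Therefore $V$ has local type $T^n_r$.

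We now go through the three lists.

\emph{The list $(21)(21)(111)(111)$.} By \eqref{eq:c0c1}, the chains of refinements with more than one member give $T^3_1$, $U_1$ and $U_2$. So the type is $U_1(111)(111)$, $U_2(111)$, or $T^3_iT^3_j$ with $0\le i,j\le3$. By Lemma~\ref{lemma:moves} (i) we can reach $j=0$ or $i=3$. This gives (b).

\emph{The list $(31)(22)(22)(1^4)$.} The partitions $(31)$ and $(22)$ do not lie in a common chain, and \eqref{eq:c0c1} excludes a chain beginning with $(1^4),(22)$. The chains with more than one member therefore give $T^4_1$ and $2A_1$. So the type is $T^4_i\,(2T^2_j)$ with $0\le i\le4$ and $0\le j\le2$. Lemma~\ref{lemma:moves} (i) leads to (c).

\emph{The list $(22)(22)(22)(211)$.} One local type is $A^*_\sigma$ and the others have the form $2A_\sigma$, where the indices form one of the ten solutions found in the proof of Theorem~\ref{thm:two}. This gives fifteen types. Eight of them are those in (d). The other seven are the left sides in Lemma~\ref{lemma:moves} (iii)--(v), whose right sides lie in (d).
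\end{proofof}

\section{Examples}\label{sec:examples}

\begin{proposition}\label{prop:sharp}
For every even $d>2$, both bounds in Theorem~\ref{thm:finite} are attained.
\end{proposition}

\begin{proof}
Put $u=d/2$ and consider the lists
\[(3u,3u)(2u,2u,2u)(u^5,u-1,1)\qquad\text{and}\qquad(u,u)(u,u)(u,u)(u,u-1,1),\]
of ranks $3d$ and $d$. Both satisfy \eqref{eq:fundamental} with equality, and \eqref{eq:expansion} gives $2-2\langle\alpha,\alpha\rangle_Q=2u=d$. The vector $\alpha$ is indivisible, and it is a root since it lies in $F_Q$. So for generic eigenvalues subject to the determinant condition, there is an irreducible tuple of semisimple matrices with these multiplicities and with product $1$, by \cite[Theorem 1.1]{cb-shaw}. Let $L$ be a Fuchsian connection with this monodromy. At each singular point $\mu(L_x)=m(L_x)=c(\pi_0(L_x))$. Hence $L$ is minimal by Theorem~\ref{thm:criterion}.
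\end{proof}

The condition $\alpha\in F_Q$ alone does not imply minimality. Let $L$ have rank three and a single singular point, at $\infty$, with one orbit of pair $(3,5)$. Then $\pi_0=\pi_1=\pi_2=(111)$, so the star is the extended Dynkin quiver of $E_6$ with its minimal imaginary root, and $d(L)=2$. However $f(L_\infty)=2$ and $\mu(L_\infty)=5<6$. Indeed, $\widehat L$ has rank two and type $A_{5/2}$.

\section{Remarks on curves of positive genus}\label{sec:genus}

For a connection of rank $n$ on an open subset of a smooth projective curve of genus $g\ge1$, the corresponding dimension is
\[d=2+(2g-2)n^2+\sum_x\delta(\End L_x).\]
No reduction is needed here. Every non-trivial partition $\pi$ of $n$ has $n^2-\|\pi\|^2\ge2(n-1)$, so by Proposition~\ref{prop:partitions} (i) each essential point contributes at least $2(n-1)$. If $d>2$, then $g\ge2$ or there is an essential point, and in both cases $n\le d/2$. The genus and the type are then bounded as in the proof of Theorem~\ref{thm:finite}. Thus finiteness in each dimension $d>2$ holds for all curves together.

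\end{document}
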